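\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Cb{\mathbb C}
\newcommand\Zb{\mathbb Z}
\newcommand\Fb{\mathbb F}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\CD{\mathcal D}
\newcommand\CG{\mathcal G}
\newcommand\CH{\mathcal H}
\newcommand\CK{\mathcal K}
\newcommand\CU{\mathcal U}
\newcommand\CV{\mathcal V}
\newcommand\CW{\mathcal W}
\newcommand\SC{\mathsf C}
\newcommand\SR{\mathsf R}
\newcommand\ST{\mathsf T}
\newcommand\FZ{\mathfrak Z_1}
\newcommand\B{\mathrm B}
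\newcommand\one{\mathbf 1}
\newcommand\vect{\mathrm{Vec}}
\newcommand\rep{\mathrm{Rep}}
\newcommand\rev{\mathrm{rev}}
\newcommand\br{\mathrm{br}}
\newcommand\Gd{\Gamma_{\mathrm d}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\id{id}

\begin{document}

\title{\huge Twisted quantum doubles of finite 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the twisted quantum double of a finite 2-group $\CG$ for an arbitrary twist $\omega\in H^4(\B\CG;\Cb^\times)$. It exists as a quasi-Hopf monoidal category if and only if the quadratic form defined by $\omega$ on $\pi_2(\CG)$ is trivial on its radical. In that case we express its whole structure through a finite group and a 4-cocycle, both determined from $(\CG,\omega)$. We also find all Hopf monoidal categories with the same monoidal 2-category of modules, in terms of Rota--Baxter operators on this group. The method gives the quantum double of every finite semisimple rigid Hopf monoidal category. For $\omega=1$ it completes Huang's description of $\CD(\CG)$, and corrects the fusion rule when $\pi_1(\CG)$ acts nontrivially on $\pi_2(\CG)$.
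\end{abstract}

\tableofcontents

\part{Preliminaries}

\section{Introduction}

The particles of the 2+1D gauge theory of a finite group $G$ are the modules over the quantum double $D(G)$ \cite{Kit03}. When the action is twisted by a 3-cocycle, this Hopf algebra is replaced by the quasi-Hopf algebra of Dijkgraaf, Pasquier and Roche \cite{DPR90}. Their twisted double exists for every cocycle and always has dimension $|G|^2$.

In 3+1D the gauge group may be a finite 2-group $\CG=\CG(G,A,\alpha)$, where $G=\pi_1(\CG)$, $A=\pi_2(\CG)$ and $\alpha\in Z^3(G;A)$. The twist is a class $\omega\in H^4(\B\CG;\Cb^\times)$, and the string-like defects are expected to form the Drinfeld center $\FZ(2\vect_\CG^\omega)$. For $\omega=1$ this center is equivalent to $\FZ(2\rep(\CG))$, and Huang \cite[Theorem 5.9]{Hua25} computed the Hopf monoidal category $\CD(\CG)$ that Tannaka--Krein reconstruction attaches to it. For twists pulled back from $G$, a tube 2-algebra was computed in \cite{BBG23}, and \cite[Remark 5.12]{Hua25} suggests that it underlies a quasi-Hopf monoidal category.

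We call a quasi-Hopf monoidal category $\CD$ a \emph{twisted quantum double} of $(\CG,\omega)$ if $2\rep(\CD)\simeq\FZ(2\vect_\CG^\omega)$ as monoidal 2-categories. A general twist does not come from $G$. It restricts to a quadratic form $q$ on $A$, and it can also couple $A$ to $G$. Let $R\subseteq A$ be the radical of $q$. We prove the following.
\begin{enumerate}
\item A twisted quantum double exists if and only if $q|_R=1$.
\item If $q|_R=1$, then $\omega$ determines an extension $\Gamma$ of $G$ by $\hat R$ and a class $\pi\in H^4(\Gamma;\Cb^\times)$. There is a twisted quantum double with $|G|^2|R|^2$ simple objects, whose coherence isomorphisms are explicit products of values of $\pi$.
\item The twisted quantum doubles that are Hopf come exactly from the Rota--Baxter operators on $\Gamma$ for which a certain 4-cocycle is a coboundary. For most twists of $\Zb_2^n$ with $n$ large there is none.
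\item The same formulas give the quantum double of every finite semisimple rigid Hopf monoidal category.
\end{enumerate}
The first three statements are Theorem \ref{thm_main} and Example \ref{expl_generic}, and the last is Theorem \ref{thm_double}. Huang's setting is the case $\omega=1$. There we obtain the mixed terms of the associator and the monoidal structure of the cotensor product, which are not written out in \cite{Hua25}. We also find a factor missing from the fusion rule (Remark \ref{rem_correction}).

Several ingredients are known.
\begin{itemize}
\item D\'ecoppet \cite{Dec22}, following \cite{LKW18,JF22}, proved that the center of any fusion 2-category is the center of a strongly fusion 2-category. So the existence of some pair $(\Gamma,\pi)$ in the bosonic case is not new. Our task is to compute the pair and the quasi-Hopf structure. The center of $2\vect_\Gamma^\pi$ was described as a 2-category in \cite{KTZ19}.
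\item The exchange of a 2-form gauge field for a 1-form gauge field is familiar in physics \cite{KT13,Tac17}. Categorical versions appear in \cite{DY23} and, for $\Gamma=\Zb_2^3$, in \cite{LWZ26}.
\item Green \cite{Gre23} proved the reconstruction theorem and defined the double of a Hopf monoidal category abstractly. D\'ecoppet and Yu \cite{DY23} classified fiber 2-functors by exact factorizations of groups.
\item Our formulas categorify Kac's construction \cite{Kac68}, written with double groupoids as in \cite{AN05}. Proposition \ref{prop_dictionary} and Theorem \ref{thm_double} are modeled on the results of \cite{Nat02} and \cite{BGM96} for Hopf algebras. Cocycle conditions for categorifying $D(G)$ go back to \cite{CY98,CKS99}.
\end{itemize}

\begin{rem}
For $q=1$ we give a cochain formula for $\pi$. For $q\neq1$ the formula also involves a universal class of \cite{ENO10}, which depends only on the metric group $A/R$ and which we do not evaluate. We do not write down the quasi-triangular structure, and we do not study lattice models.
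\end{rem}

Section \ref{sec_bicrossed} constructs quasi-Hopf monoidal categories from exact factorizations, and Section \ref{sec_actions} identifies their modules. Section \ref{sec_reduction} passes from $(\CG,\omega)$ to $(\Gamma,\pi)$. The doubles are computed in Section \ref{sec_double}, and Section \ref{sec_examples} contains examples.

\section{Quasi-Hopf monoidal categories from exact factorizations}\label{sec_bicrossed}

We work over $\Cb$. Cochains are normalized and written multiplicatively. They take values in $\Cb^\times$ unless other coefficients are indicated. For a monoidal 2-category $\SC$, we write $\Omega\SC$ for the braided category $\End(\one)$, and $\SC^\rev$ for $\SC$ with the reversed tensor product.

\subsection{Basic notions}

All Hopf monoidal categories \cite{CF94,Neu97} in this work are finite semisimple and rigid. Such a category $\CC$ comes with monoidal functors $\Delta\colon\CC\to\CC\boxtimes\CC$ and $\varepsilon\colon\CC\to\vect$, with a coassociator and counitors that are monoidal natural isomorphisms, and with an antipode.

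\begin{defn}
A \emph{quasi-Hopf monoidal category} has the same data, together with an automorphism of $\one^{\boxtimes4}$ called the \emph{pentagonator}, which is a normalized 4-cocycle with respect to $\Delta$. The two sides of the pentagon for the coassociator are required to agree only up to conjugation by the pentagonator. The other axioms are unchanged.
\end{defn}

These data make the 2-category $2\rep(\CC)$ of finite semisimple $\CC$-modules monoidal under the Deligne tensor product. If the pentagonator is trivial, the forgetful 2-functor to $2\vect$ is monoidal, that is, a fiber 2-functor. We freely regard a fiber 2-functor as a module structure on $2\vect$.

\begin{thm}[\cite{Gre23}]\label{thm_green}
The endomorphisms of a fiber 2-functor on a fusion 2-category form a Hopf monoidal category, which depends only on the monoidal equivalence class of the pair. For the forgetful 2-functor of $2\rep(\CC)$, with $\CC$ Hopf, one recovers $\CC$.
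\end{thm}

\subsection{Grids}

Let $\Sigma$ be a finite group. Consider a rectangle with $m$ columns and $n$ rows of unit squares, whose edges point rightwards and downwards. An \emph{$m\times n$ grid} is a labeling of the edges by elements of $\Sigma$ such that
\[
\text{top}\cdot\text{right}=\text{left}\cdot\text{bottom}
\]
in each square. Grids form a bisimplicial set, in which a face map deletes a line and multiplies the labels of the edges that merge. So functions on grids form a double complex with differentials $d_h$ and $d_v$. The total differential is $d=d_h\cdot d_v^{(-1)^m}$ in bidegree $(m,n)$.

For $\pi\in C^{m+n}(\Sigma)$ and an $m\times n$ grid $\xi$, put
\begin{equation}\label{eq_shuffle}
\langle\pi,\xi\rangle=\prod_P\pi(s_1,\dots,s_{m+n})^{(-1)^{|P|}}.
\end{equation}
Here $P$ runs over the directed paths from the top left to the bottom right corner, $s_1,\dots,s_{m+n}$ are the labels along $P$, and $|P|$ counts the pairs formed by a vertical step and a later horizontal step. This is the value of $\pi$ on the standard triangulation of $\Delta^m\times\Delta^n$. Hence Stokes' formula gives $d\langle\pi,-\rangle=\langle d\pi,-\rangle$.

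\subsection{The twisted bicrossed product}

Suppose that $\Sigma=HK$ is an exact factorization, so $H$ and $K$ are subgroups with $H\cap K=1$. Let $Q$ be the bisimplicial set of grids with horizontal labels in $H$ and vertical labels in $K$. Two adjacent sides of a square of $Q$ can be chosen freely, and they determine the square. We write $x|y$ and $x/y$ for the horizontal and vertical composites of squares.

Let $\pi\in Z^4(\Sigma)$ satisfy $\pi|_H=1$. Then $c=\langle\pi,-\rangle$ is a total cocycle on $Q$, with $c^{4,0}=1$ and $c^{0,4}=\pi|_K$. We define $\CH(\Sigma,H,K,\pi)$ as follows.
\begin{itemize}
\item The simple objects are the squares of $Q$.
\item The product $x\otimes y$ is $x|y$ if this is defined, and $0$ otherwise. The unit is the sum of the horizontal identities.
\item The cotensor product is $\Delta(x)=\bigoplus_{x=y/z}y\boxtimes z$. The counit is $\Cb$ on the vertical identities and $0$ on the other squares.
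\item The associator $(x\otimes y)\otimes z\to x\otimes(y\otimes z)$ is $c^{3,1}$.
\item The simple summands of both $\Delta(x\otimes y)$ and $\Delta(x)\otimes\Delta(y)$ are indexed by the $2\times2$ grids whose columns compose to $x$ and $y$. The isomorphism from the first to the second is $c^{2,2}$.
\item The coassociator $(\id\boxtimes\Delta)\Delta\to(\Delta\boxtimes\id)\Delta$ is $c^{1,3}$, and the pentagonator is $c^{0,4}$.
\item The antipode inverts a square in both directions. All unit and counit constraints are identities.
\end{itemize}
The components of $dc=1$ are
\[
d_hc^{3,1}=1,\quad d_hc^{2,2}=d_vc^{3,1},\quad d_hc^{1,3}\,d_vc^{2,2}=1,\quad d_vc^{1,3}=d_hc^{0,4},\quad d_vc^{0,4}=1.
\]
In this order they express the pentagon for the associator, the monoidality of $\Delta$, the monoidality of the coassociator, its pentagon up to conjugation, and the cocycle condition for the pentagonator. The unit axioms hold because $c$ is normalized. The antipode is a convolution inverse of the identity functor: this can be checked on the Grothendieck ring, which is the usual bicrossed product Hopf algebra. Thus $\CH(\Sigma,H,K,\pi)$ is quasi-Hopf, and it is Hopf if $\pi|_K=1$.

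\section{Twisted actions on 2-categories}\label{sec_actions}

\subsection{Review of module 2-categories}

Let $X=\B\CG$ be the classifying space of a finite 2-group and let $\omega\in Z^4(X)$. The fusion 2-category $2\vect_\CG^\omega$ is the completed linearization of the 3-group with 1-truncation $\CG$ and top Postnikov class $\omega$ \cite[Construction 2.1.16]{DR18}. Let $\ST(X,\omega)$ be the 3-category of its finite semisimple module 2-categories. An object is a finite semisimple 2-category with an action of $\CG$ whose top coherence axiom holds up to the scalar $\omega$. Equivalently, it is an $\omega$-twisted local system on $X$. We use the following facts.
\begin{enumerate}[(T1)]
\item Twists multiply under $\boxtimes$. The dual $M^\vee=\mathrm{Fun}(M,2\vect)$ has the inverse twist, and $\Hom(N,M)$ is the 2-category of fixed points of $N^\vee\boxtimes M$.
\item Let $P\to X$ have a finite groupoid $F$ as homotopy fiber, and let $\kappa\in C^3(P)$ satisfy $d\kappa=\omega$. The $\kappa$-twisted 2-representations of the fibers form an object $M(P,\kappa)$ of $\ST(X,\omega)$, which is both induced and coinduced from $2\vect$ along $P\to X$. For $P=\B H$ with $H$ a finite group and $\kappa=1$, we call this object $M_H$. Thus
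\[
\Hom(M_H,N)\simeq N^H,\qquad \Hom(N,M_H)\simeq(N^\vee)^H.
\]
\item For $M\neq0$, the 3-functor $\Hom(M,-)$ is an equivalence from $\ST(X,\omega)$ to the finite semisimple right $\End(M)$-modules \cite[Section 5.4]{Dec23}. The separability hypothesis there is automatic over $\Cb$ \cite[Section 5]{Dec22}. One says that $\End(M)^\rev$ is Morita equivalent to $2\vect_\CG^\omega$.
\item The center of a fusion 2-category $\SC$ is the monoidal 2-category of bimodule endofunctors of $\SC$. It is Morita invariant and commutes with $\boxtimes$. It is $2\vect$ when $\SC=\Mod(\CB)$ for a nondegenerate braided fusion category $\CB$ \cite{Dec22}.
\end{enumerate}

\begin{rem}\label{rem_sign}
Conventions for the top coherence axiom differ by $\omega\mapsto\omega^{-1}$, which replaces $2\vect_\CG^\omega$ by its reverse. The braiding gives a monoidal equivalence $\FZ(\SC^\rev)\simeq\FZ(\SC)$, so our results do not depend on this choice.
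\end{rem}

The next lemma is due to D\'ecoppet and Yu \cite{DY23}. We include a proof of the form that we use.

\begin{lem}\label{lem_fiber}
Let $\pi\in Z^4(\Sigma)$ with $\pi|_H=1$. Every fiber 2-functor on $\End(M_H)$ is the module $\Hom(M(\B K,\psi),M_H)$ for some exact factorization $\Sigma=HK$ and some $\psi\in C^3(K)$ with $d\psi=\pi|_K$.
\end{lem}

\begin{proof}
By (T3) applied to duals, the module is $\Hom(N,M_H)\simeq(N^\vee)^H$ for some $N$. Since this is $2\vect$, the group $H$ permutes the connected components of $N^\vee$ transitively. Let $\Mod(\CA)$ be one component, with $\CA$ a fusion category, and let $H_0\subseteq H$ be its stabilizer. The action of $H_0$ defines a faithfully $H_0$-graded extension $\CA'$ of $\CA$ \cite{ENO10}, and the fixed points are $\Mod(\CA')$. So $|H_0|\dim\CA=\dim\CA'=1$.

Hence $N$ is a sum of copies of $2\vect$ that $H$ permutes simply transitively. The stabilizer $K\subseteq\Sigma$ of one copy is a complement of $H$, and its twisted action on that copy is a cochain $\psi$ as stated.
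\end{proof}

\begin{rem}\label{rem_absorb}
Extend $\psi$ by $1$ outside $K^3$. Then $\pi/d\psi$ is trivial on both $H$ and $K$, and for this cocycle the module in the lemma is $\Hom(M_K,M_H)$. On $Q$, the cochain $\langle\psi,-\rangle$ has only a $(0,3)$ component. So passing from $\pi$ to $\pi/d\psi$ removes the pentagonator, multiplies the coassociator by $\psi(\text{left side})/\psi(\text{right side})$, and changes nothing else.
\end{rem}

\subsection{Modules over the twisted bicrossed product}

We will compare two monoidal 2-categories of the following kind. Let $Y$ be the bisimplicial set of grids in a finite double groupoid. Assume that each factorization of the right side of a square $x$ extends to a unique factorization $x=y/z$. Let $c$ be a total 4-cocycle on $Y$ with $c^{4,0}=1$.

The squares span a multi-fusion category under horizontal composition, with associator $c^{3,1}$. Let $\SR(Y,c)$ be its 2-category of modules. A module is a family $(\CV_e)$ indexed by the vertical edges, on which a square acts from its right side to its left side. The tensor product is
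\[
(\CV\boxtimes\CW)_e=\bigoplus_{e=e'e''}\CV_{e'}\boxtimes\CW_{e''}.
\]
A square $x$ acts on it by $\bigoplus_{x=y/z}y\boxtimes z$. Its module associator is the product of $c^{2,2}$ with those of $\CV$ and $\CW$. The associator $\CU\boxtimes(\CV\boxtimes\CW)\to(\CU\boxtimes\CV)\boxtimes\CW$ is the obvious functor with module structure $c^{1,3}$, and the pentagonator is $c^{0,4}$. By definition,
\[
2\rep(\CH(\Sigma,H,K,\pi))=\SR(Q,\langle\pi,-\rangle).
\]

\begin{lem}\label{lem_coboundary}
A total 3-cochain $\mu$ with $\mu^{3,0}=1$ defines a monoidal equivalence $\SR(Y,c)\simeq\SR(Y,c\,d\mu)$.
\end{lem}

\begin{proof}
Write $c'=c\,d\mu$. Let $\Phi(\CV)$ be $\CV$ with its module associator divided by $\mu^{2,1}$. This is a module for $c'$ because $(c'/c)^{3,1}=d_h\mu^{2,1}$. The equation $(c'/c)^{2,2}=d_h\mu^{1,2}\,d_v\mu^{2,1}$ says that the identity functor, with module structure $\mu^{1,2}$, is a module equivalence $\Phi(\CV\boxtimes\CW)\to\Phi(\CV)\boxtimes\Phi(\CW)$.

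There are now two module functors $\Phi(\CU\boxtimes(\CV\boxtimes\CW))\to(\Phi(\CU)\boxtimes\Phi(\CV))\boxtimes\Phi(\CW)$. Their module structures have ratio $(c'/c)^{1,3}\,d_v\mu^{1,2}=d_h\mu^{0,3}$, so $\mu^{0,3}$ is a module natural isomorphism between them. The associativity axiom of a monoidal 2-functor is then $(c'/c)^{0,4}=d_v\mu^{0,3}$. The unit axioms hold by normalization.
\end{proof}

\begin{prop}\label{prop_dictionary}
Let $\Sigma=HK$ be an exact factorization and let $\pi\in Z^4(\Sigma)$ with $\pi|_H=1$. There is a monoidal equivalence
\[
2\rep(\CH(\Sigma,H,K,\pi))\simeq\End(M_H).
\]
If also $\pi|_K=1$, it identifies the forgetful 2-functor with the module $\Hom(M_K,M_H)$.
\end{prop}

\begin{proof}
Put $S=\Sigma/H$, and let $\hat s\in K$ be the representative of $s\in S$. Consider the double groupoid $Y$ with object set $S$, with one vertical edge for each pair $(s,s')$, and with one square with sides $(gs,gs')$ and $(s,s')$ for each $g\in\Sigma$. An $m\times n$ grid $y$ of $Y$ consists of $g_1,\dots,g_m\in\Sigma$ and of points $s_{ij}\in S$ with $s_{i-1,j}=g_is_{ij}$.

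Such a $y$ gives two grids in $\Sigma$. The grid $y_0$ has horizontal labels $g_i$ and trivial vertical labels. The grid $y_1$ has horizontal labels $\hat s_{i-1,j}^{\,-1}\,g_i\,\hat s_{ij}\in H$ and vertical labels $\hat s_{i,j-1}^{\,-1}\,\hat s_{ij}\in K$. So $p(y)=y_1$ defines a map $p\colon Y\to Q$.

The horizontal groupoid of $Y$ is the action groupoid of $\Sigma$ on $S\times S$. It is equivalent to the action groupoid of $H$ on $\{H\}\times S$, which $p$ maps isomorphically to the horizontal groupoid of $Q$. Moreover, $p$ is bijective on the factorizations of each vertical edge. Therefore pullback is a monoidal equivalence $\SR(Q,c)\simeq\SR(Y,p^*c)$, where $c=\langle\pi,-\rangle$.

Join the corresponding vertices of $y_0$ and $y_1$ by edges labeled $\hat s_{ij}$. This is a flat labeling of $\Delta^1\times\Delta^m\times\Delta^n$. For $m+n=3$, let $\mu(y)$ be the value of $\pi$ on its standard triangulation. Since $d\pi=1$, Stokes' formula gives
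\begin{equation}\label{eq_prism}
d\mu(y)=\langle\pi,y_1\rangle/\langle\pi,y_0\rangle\qquad(m+n=4).
\end{equation}
The denominator is $\pi(g_1,\dots,g_4)$ if $n=0$, and is $1$ otherwise. Put $\psi=1/\mu^{3,0}$, and let $\mu_+$ consist of the other components of $\mu$. Then \eqref{eq_prism} reads
\[
d_h\psi=\pi,\qquad p^*c=c_\psi\,d\mu_+,
\]
where the only nontrivial component of $c_\psi$ is $c_\psi^{3,1}=d_v\psi$. Lemma \ref{lem_coboundary} gives $\SR(Y,p^*c)\simeq\SR(Y,c_\psi)$.

If all $s_{ij}$ are the base coset, the prism has all its labels in $H$, so $\psi=1$ there. Hence $M_H$ is $2\vect^{\oplus S}$, with $\Sigma$ permuting the summands and with associativity constraint $\psi$. An endofunctor of $2\vect^{\oplus S}$ is a matrix $(\CV_{s,s'})$ of finite semisimple categories. A module structure on it consists of equivalences $\CV_{s,s'}\to\CV_{gs,gs'}$ and of composition isomorphisms. Their pentagon is twisted by the ratio $d_v\psi$ of the values of $\psi$ at $s'$ and at $s$; this fixes our convention in Remark \ref{rem_sign}. Module endofunctors compose by matrix multiplication, with the diagonal action and the untwisted associator. Thus $\End(M_H)=\SR(Y,c_\psi)$, which proves the first claim.

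Now let $\pi|_K=1$. If all $g_i$ lie in $K$, the prism has all its labels in $K$. So $\mu$, $\psi$ and $p^*c$ are trivial on such grids. After restriction to $K$, the object $M_H$ is therefore the permutation module $2\vect^{\oplus K}$. Our equivalence sends $\CV$ to the matrix $(\CV_{k^{-1}k'})$, with the tautological equivariant structure and the tautological monoidal constraints. The fixed points $\Hom(M_K,M_H)=M_H^K\simeq2\vect$ are the constant vectors, and the matrix acts on them by tensoring with $\bigoplus_k\CV_k$. This is the forgetful 2-functor.
\end{proof}

\part{Twisted quantum doubles}

\section{From a twisted 2-group to a twisted group}\label{sec_reduction}

Fix a finite 2-group $\CG=\CG(G,A,\alpha)$, its classifying space $X$, and $\omega\in Z^4(X)$. We write $\triangleright$ for the action of $G$ on $A$ and on character groups.

\subsection{The quadratic form}

By the theorem of Eilenberg and Mac Lane, the groups $H^j(K(A,2);\Cb^\times)$ for $j=1,2,3,4$ are $0$, $\hat A$, $0$, and the group of quadratic forms on $A$. So $\omega$ restricts to a $G$-invariant quadratic form $q\colon A\to\Cb^\times$. Put
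\[
b(a,a')=\frac{q(aa')}{q(a)q(a')},\qquad R=\{r\in A\mid b(r,-)=1\}.
\]
The restriction $q|_R$ is a character with values $\pm1$. The 2-category $2\vect_\CG^\omega$ is $G$-graded, and each graded component contains an invertible object. The identity component is $\Mod(\vect_A^q)$, where $\vect_A^q$ is the pointed braided category of $q$.

\begin{prop}\label{prop_fermion}
If $q|_R\neq1$, then $(\CG,\omega)$ has no twisted quantum double.
\end{prop}

\begin{proof}
Let $\CD$ be quasi-Hopf. The braiding of $\Omega(2\rep(\CD))$ is built from interchangers and unit constraints, and the forgetful 2-functor preserves these. So there is a braided tensor functor $\Omega(2\rep(\CD))\to\vect$. It therefore suffices to find an object of negative dimension in the symmetric category $\Omega\FZ(2\vect_\CG^\omega)$.

An object of this category is an object $v\in\vect_A^q$ with isomorphisms $g\triangleright v\simeq v$ that are natural and multiplicative in $g\in\CG$. Naturality with respect to the automorphisms of $\one\in\CG$ says that $v$ is transparent, that is, $v\in\vect_R^q$. On this subcategory the action of $\CG$ descends to $G$, and the remaining data form a $G$-equivariant structure. Choose $r\in R$ with $q(r)=-1$. The induced equivariant object $\bigoplus_{g\in G}g\triangleright r$ has dimension $-|G|$.
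\end{proof}

In the rest of this section we assume that $q|_R=1$. Then $q$ descends to a nondegenerate form on $\bar A=A/R$.

\subsection{Dualizing the radical}

A simplex of $X$ is a simplex of $\B G$ together with an $A$-valued 2-cochain on it whose coboundary is $\alpha$. So $X$ carries a tautological cochain $\tau\in C^2(X;A)$ with $d\tau=\alpha$. Let $\bar X$ and $\bar\tau$ be the corresponding objects for $\CG(G,\bar A,\bar\alpha)$. Choose a set-theoretic section $s\colon\bar A\to A$ with $s(1)=1$, and put
\[
\beta=\tau/s(\bar\tau)\in C^2(X;R),\qquad k=\alpha/d\,s(\bar\tau)\in Z^3(\bar X;R).
\]
Then $d\beta=k$, and $X\to\bar X$ has fiber $K(R,2)$ and Postnikov class $k$. Cup products below use the evaluation pairing $\hat R\times R\to\Cb^\times$.

\begin{lem}\label{lem_normal}
The cocycle $\omega$ is cohomologous to $(\eta\cup\beta)\,\nu$, where $\eta\in Z^2(G;\hat R)$, $\nu\in C^4(\bar X)$ and $d\nu=(\eta\cup k)^{-1}$.
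\end{lem}

\begin{proof}
Use the Serre spectral sequence of $X\to\bar X$. The image of $\omega$ in $E^{0,4}$ is $q|_R=1$, and $E^{1,3}=E^{3,1}=0$. So $\omega$ has a leading term $[\eta]\in E_2^{2,2}=H^2(\bar X;\hat R)$. This term is killed by $d_3$, which is the cup product with $k$ up to sign. Choose $\nu$ with $d\nu=(\eta\cup k)^{-1}$. Then $(\eta\cup\beta)\nu$ is a cocycle with the same leading term as $\omega$. Their ratio comes from $H^4(\bar X)$, and we absorb it into $\nu$.

The restriction of $[\eta]$ to $K(\bar A,2)$ is a homomorphism $\bar A\to\hat R$. Pulling $\omega$ back along the multiplication $K(R,2)\times K(A,2)\to K(A,2)$ shows that it is induced by $b$, so it is trivial. The exact sequence $0\to H^2(G;\hat R)\to H^2(\bar X;\hat R)\to\Hom(\bar A,\hat R)$ now shows that $\eta$ can be chosen on $G$.
\end{proof}

From now on $\omega=(\eta\cup\beta)\nu$. Let $\Gamma$ be the set $\hat R\times G$ with the product
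\begin{equation}\label{eq_Gamma}
(\rho,g)(\rho',g')=\bigl(\rho\,(g\triangleright\rho')\,\eta(g,g'),\,gg'\bigr).
\end{equation}
The first coordinate is a cochain $\rho\in C^1(\Gamma;\hat R)$ with $d\rho=\eta^{-1}$. The space $X'=\bar X\times_{\B G}\B\Gamma$ classifies a 2-group $\CG'$ with homotopy groups $\Gamma$ and $\bar A$. It carries the cocycle
\begin{equation}\label{eq_omega_prime}
\omega'=\nu/(\rho\cup k).
\end{equation}
On $P=X\times_{\bar X}X'$ the Leibniz rule gives
\begin{equation}\label{eq_kernel}
d(\rho\cup\beta)=(\eta\cup\beta)^{-1}(\rho\cup k)^{-1}=\omega'/\omega.
\end{equation}
In particular, the quadratic form of $\omega'$ is the nondegenerate form induced by $q$ on $\bar A$.

\begin{prop}\label{prop_dual}
The fusion 2-categories $2\vect_\CG^\omega$ and $2\vect_{\CG'}^{\omega'}$ are Morita equivalent.
\end{prop}

\begin{proof}
The homotopy fiber of $P\to X\times X'$ is the loop space of $\bar X$, which is $G\times\B\bar A$. By \eqref{eq_kernel} and (T2) we obtain an object $M=M(P,\rho\cup\beta)$ of $\ST(X\times X',\omega'/\omega)$. Its connected components are indexed by $G$, and $\CG$ and $\CG'$ translate them from opposite sides.

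The fiber of $P\to X$ is $\B\hat R$, and $\rho\cup\beta$ is trivial on it. So $M=M_{\hat R}$ as an object of $\ST(X',\omega')$. The commuting action of $\CG$ is a monoidal 2-functor
\[
\Theta\colon2\vect_\CG^{\omega^{-1}}\to\End(M_{\hat R}).
\]
By (T3) it suffices to show that $\Theta$ is an equivalence.

The space $\B\hat R$ is also the fiber of $X'\to\bar X$. So by (T2), the target of $\Theta$ consists of twisted 2-representations of
\[
\B\hat R\times_{X'}\B\hat R\simeq G\times\B(\bar A\times\hat R).
\]
It has $|G|$ connected components. The invertible objects $\Theta(g)$ permute the components of $M$ in $|G|$ different ways, so there is one of them in each component of the target. The identity of $M_{\hat R}$ is the twisted 2-representation of $\bar A\times\hat R$ induced from the trivial 2-representation of $\hat R$. Hence $\Omega\End(M_{\hat R})$ is a fusion category of dimension $|\bar A||R|=|A|$, and it contains $\rep(\hat R)$ as a full subcategory.

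Suppose that the braided functor $\Omega\Theta$ sends $a\in A$ to the unit object. Then $a$ braids trivially with everything, so $a\in R$. Over $K(R,2)\subseteq X$ the space $P$ is $K(R,2)\times\B\hat R$, and $\rho\cup\beta$ is the evaluation pairing of the two tautological classes. So $\Omega\Theta$ sends $a\in R$ to the character $a^{\pm1}\in\rep(\hat R)$, which forces $a=1$. Thus $\Omega\Theta$ is fully faithful, and it is an equivalence by comparison of dimensions. So $\Theta$ is an equivalence on the identity components. Multiplying by the objects $\Theta(g)$ gives the same conclusion on all components.
\end{proof}

\subsection{Splitting off the nondegenerate part}

Let $\CB=\vect_{\bar A}^q$, and let $\Pic(\CB)$ be the 3-group of invertible objects of $\Mod(\CB)$. Since $\CB$ is nondegenerate, conjugation identifies the 1-truncation of $\Pic(\CB)$ with the 2-group $\Aut^\br(\CB)$ of braided autoequivalences \cite[Theorem 1.1]{ENO10}. Let
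\[
o\in H^4(\B\Aut^\br(\CB);\Cb^\times)
\]
be the top Postnikov class of $\Pic(\CB)$. It is the universal form of the obstruction $O_4$ of \cite{ENO10}. Conjugation in $2\vect_{\CG'}^{\omega'}$ gives a homomorphism $\theta\colon\CG'\to\Aut^\br(\CB)$.

\begin{thm}\label{thm_reduction}
Suppose that $q|_R=1$, and define $\Gamma$ and $\omega'$ by \eqref{eq_Gamma} and \eqref{eq_omega_prime}. There is a unique class $\pi\in H^4(\Gamma;\Cb^\times)$ whose pullback to $X'$ is $[\omega']/\theta^*o$, and
\[
\FZ(2\vect_\CG^\omega)\simeq\FZ(2\vect_\Gamma^\pi).
\]
If $q=1$, then $R=A$, and $\pi$ is represented by
\begin{equation}\label{eq_pi}
\pi\bigl((\rho_1,g_1),\dots,(\rho_4,g_4)\bigr)=\frac{\nu(g_1,g_2,g_3,g_4)}{\rho_1\bigl(g_1\triangleright\alpha(g_2,g_3,g_4)\bigr)}.
\end{equation}
\end{thm}

\begin{proof}
Let $\SC=2\vect_{\CG'}^{\omega'}$, and let $\SC^\times$ be its 3-group of invertible objects. The grading $\SC^\times\to\Gamma$ is surjective with fiber $\Pic(\CB)$. The monoidal autoequivalences of $\Mod(\CB)$ are the braided autoequivalences of $\CB$. So conjugation on the identity component is a homomorphism $\SC^\times\to\Aut^\br(\CB)$. Let $\CK$ be its homotopy fiber.

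On $\Pic(\CB)$ this homomorphism is the 1-truncation. By the long exact sequence of homotopy groups, $\CK$ has $\Gamma$ as its group of objects, has no nontrivial 1-automorphisms, and has $\Cb^\times$ as its group of 2-automorphisms. Let $\pi\in H^4(\Gamma;\Cb^\times)$ be its Postnikov class.

By construction, the conjugation action of $\CK$ on $\Mod(\CB)$ is trivialized. So multiplication is a monoidal 2-functor $\Mod(\CB)\boxtimes2\vect_\Gamma^\pi\to\SC$. On each graded component it is multiplication by an invertible object, so it is an equivalence. Proposition \ref{prop_dual} and (T4) now give the equivalence of centers. It also follows that $\SC^\times$ has 1-truncation $\Aut^\br(\CB)\times\Gamma$ and top Postnikov class $o\cdot\pi$. Pulling back to $\CG'$ gives $[\omega']=\theta^*o\cdot\pi$.

For uniqueness, use the spectral sequence of $K(\bar A,2)\to X'\to\B\Gamma$. The kernel of $H^4(\Gamma)\to H^4(X')$ is the image of $d_3$ on $H^1(\Gamma;\Hom(\bar A,\Cb^\times))$. As $b$ is nondegenerate on $\bar A$, every class in this group is $b(\zeta,-)$ with $\zeta\in H^1(\Gamma;\bar A)$. The product of $\zeta$ with the generator of $H^1(S^1;\Zb)$ lies in $H^2(S^1\times\B\Gamma;\bar A)$. Translating the fibers by it gives a map $S^1\times X'\to X'$. Pull back $\omega'$ and integrate over $S^1$. Since $q(aa')=q(a)q(a')b(a,a')$, the resulting class in $H^3(X')$ has leading term $b(\zeta,-)^{\pm1}$. So this $d_3$ vanishes.

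If $q=1$, then $\CB=\vect$, $X'=\B\Gamma$ and $k=\alpha$. Thus $\pi=\omega'$, which is \eqref{eq_pi}.
\end{proof}

\section{The twisted quantum double}\label{sec_double}

\subsection{The center as an endomorphism 2-category}

Let $\Gamma$ be a finite group and let $\pi\in Z^4(\Gamma)$. On $\Gamma\times\Gamma$ consider the cocycle
\[
\tilde\pi=\mathrm{pr}_1^*\pi/\mathrm{pr}_2^*\pi.
\]
It is identically $1$ on the diagonal subgroup $\Gd$. So we have an object $U=M_{\Gd}$ of $\ST(\B(\Gamma\times\Gamma),\tilde\pi)$. By (T1) and (T2),
\begin{equation}\label{eq_represent}
\Hom(N\boxtimes M^\vee,U)\simeq(N^\vee\boxtimes M)^{\Gd}\simeq\Hom(N,M),
\end{equation}
naturally in $M,N\in\ST(\B\Gamma,\pi)$.

\begin{prop}\label{prop_center}
Let $H\subseteq\Gamma$ satisfy $\pi|_H=1$, and put $\SC=\End(M_H)$. There is a monoidal equivalence $\End(U)\simeq\FZ(\SC)$. Under \eqref{eq_represent}, the action of $\End(U)$ on $\Hom(N,M_H)$ is the action through the forgetful 2-functor $\FZ(\SC)\to\SC$.
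\end{prop}

\begin{proof}
By \eqref{eq_represent}, $\End(U)$ acts on $\Hom(-,-)$ naturally in both variables. By the Yoneda lemma, $z\in\End(U)$ acts on $\Hom(N,M)$ by composition with $z_M$, where $(z_M)$ is a natural endomorphism of the identity 3-functor. Naturality with respect to the endomorphisms of $M_H$ is a half-braiding on $z_{M_H}$. This defines a monoidal 2-functor $\End(U)\to\FZ(\SC)$ with the stated property.

The matrix description in the proof of Proposition \ref{prop_dictionary} gives $\End(M_H\boxtimes M_H^\vee)\simeq\SC\boxtimes\SC^\rev$. By \eqref{eq_represent}, the 3-functor $\Hom(M_H\boxtimes M_H^\vee,-)$ sends $U$ to the regular bimodule $\SC$. Under (T4), its effect on $\End(U)$ is the 2-functor just defined. This is an equivalence by (T3).
\end{proof}

\subsection{The quasi-Hopf monoidal structure}

A subgroup $L\subseteq\Gamma\times\Gamma$ is a complement of $\Gd$ if and only if $(l_1,l_2)\mapsto l_1l_2^{-1}$ is a bijection $L\to\Gamma$. So the complements are the subgroups of the form
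\[
L_T=\{(wT(w),T(w))\mid w\in\Gamma\},
\]
for maps $T\colon\Gamma\to\Gamma$. The set $L_T$ is a subgroup exactly when
\[
T(w\circ w')=T(w)T(w'),\qquad\text{where}\quad w\circ w'=wT(w)w'T(w)^{-1}.
\]
Such maps are the \emph{Rota--Baxter operators} on $\Gamma$ \cite{GLS21}. The constant map $T=1$ is always one. We define
\[
\CD(\Gamma,\pi,T)=\CH(\Gamma\times\Gamma,\Gd,L_T,\tilde\pi).
\]

Let $(w,\gamma)$ denote the square with left side $(wT(w),T(w))$ and top side $(\gamma,\gamma)$. Write $(l_1,l_2)$ and $(l_1',l_2')$ for its left and right sides, and $(\gamma',\gamma')$ for its bottom side. Then $\gamma l_i'=l_i\gamma'$ for $i=1,2$. Hence the right side corresponds to $\gamma^{-1}w\gamma$, and $\gamma'$ equals
\[
\gamma^w=T(w)^{-1}\gamma\,T(\gamma^{-1}w\gamma).
\]
A grid $\xi$ of such squares has two projections $\xi_1,\xi_2$, which are grids in $\Gamma$. They have the same horizontal labels, and their vertical labels are $wT(w)$ and $T(w)$ respectively.

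\begin{thm}\label{thm_main}
Let $\CG=\CG(G,A,\alpha)$ be a finite 2-group and let $\omega\in H^4(\B\CG;\Cb^\times)$, with quadratic form $q$ and radical $R$. Then $(\CG,\omega)$ has a twisted quantum double if and only if $q|_R=1$.

Suppose that $q|_R=1$, and let $(\Gamma,\pi)$ be given by Theorem \ref{thm_reduction}. For every Rota--Baxter operator $T$ on $\Gamma$, the category $\CD(\Gamma,\pi,T)$ is a twisted quantum double of $(\CG,\omega)$, and the following hold.
\begin{enumerate}[(1)]
\item Its simple objects are the $|G|^2|R|^2$ pairs $(w,\gamma)\in\Gamma\times\Gamma$.
\item The tensor and cotensor products are
\[
(w,\gamma)\otimes(w',\gamma')=\delta_{w,\gamma w'\gamma^{-1}}\,(w,\gamma\gamma'),\qquad
\Delta(w,\gamma)=\bigoplus_{w_1\circ w_2=w}(w_1,\gamma)\boxtimes(w_2,\gamma^{w_1}).
\]
\item The associator, the monoidal structure of $\Delta$, the coassociator and the pentagonator are the values of
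\begin{equation}\label{eq_double_cocycle}
c(\xi)=\langle\pi,\xi_1\rangle/\langle\pi,\xi_2\rangle
\end{equation}
on grids of size $3\times1$, $2\times2$, $1\times3$ and $0\times4$ respectively.
\item Suppose that $\tilde\pi|_{L_T}=d\psi$. Dropping the pentagonator and multiplying the coassociator by $\psi(\text{left side})/\psi(\text{right side})$ gives a twisted quantum double that is Hopf. Up to equivalence, every Hopf twisted quantum double of $(\CG,\omega)$ arises from such a pair $(T,\psi)$.
\end{enumerate}
\end{thm}

\begin{proof}
The condition $q|_R=1$ is necessary by Proposition \ref{prop_fermion}. Assume that it holds. For $H=1$ we have $\End(M_H)=(2\vect_\Gamma^\pi)^\rev$. So Theorem \ref{thm_reduction}, Proposition \ref{prop_center} with Remark \ref{rem_sign}, and Proposition \ref{prop_dictionary} give monoidal equivalences
\[
\FZ(2\vect_\CG^\omega)\simeq\FZ(2\vect_\Gamma^\pi)\simeq\End(U)\simeq2\rep(\CD(\Gamma,\pi,T)).
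\]
Statements (1)--(3) are the definition of $\CH$, applied to the squares described above.

By Remark \ref{rem_absorb}, the category in (4) is $\CH(\Gamma\times\Gamma,\Gd,L_T,\tilde\pi/d\psi)$. It is Hopf, and its module 2-category is again $\End(U)$. Conversely, a Hopf twisted quantum double $\CD$ gives a fiber 2-functor on $\End(U)$. By Lemma \ref{lem_fiber}, this comes from a complement $L_T$ and a cochain $\psi$. By Remark \ref{rem_absorb} and Proposition \ref{prop_dictionary}, it is the forgetful 2-functor of the category in (4). Theorem \ref{thm_green} identifies that category with $\CD$.
\end{proof}

\subsection{The quantum double of a Hopf monoidal category}

The quantum double $\CD(\CC)$ of a Hopf monoidal category $\CC$ is the Hopf monoidal category of endomorphisms of the forgetful 2-functor $\FZ(2\rep(\CC))\to2\vect$ \cite{Gre23}. Huang's $\CD(\CG)$ is $\CD(\vect_\CG)$.

By \cite{DY23}, every fusion 2-category with a fiber 2-functor is group-theoretical, that is, of the form $\End(M_H)$ for a finite group $\Gamma$ with a 4-cocycle $\pi$. Lemma \ref{lem_fiber}, Remark \ref{rem_absorb}, Proposition \ref{prop_dictionary} and Theorem \ref{thm_green} then show that every $\CC$ has the form assumed in the next theorem.

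\begin{thm}\label{thm_double}
Let $\CC=\CH(\Gamma,H,K,\pi)$ with $\pi|_H=\pi|_K=1$. Then there is an equivalence of Hopf monoidal categories
\[
\CD(\CC)\simeq\CH(\Gamma\times\Gamma,\Gd,K\times H,\tilde\pi)=\CD(\Gamma,\pi,T),
\]
where $T(kh^{-1})=h$ for $k\in K$ and $h\in H$. Its structure is given by the formulas in Theorem \ref{thm_main}(2) and (3).
\end{thm}

\begin{proof}
By Proposition \ref{prop_dictionary}, $2\rep(\CC)$ with its forgetful 2-functor is $\End(M_H)$ acting on $\Hom(M_K,M_H)$. By Proposition \ref{prop_center}, the center with its forgetful 2-functor is then $\End(U)$ acting on $\Hom(M_K\boxtimes M_H^\vee,U)$. We have $M_K\boxtimes M_H^\vee=M_{K\times H}$, and $\tilde\pi$ is identically $1$ on $K\times H$. Now apply Proposition \ref{prop_dictionary} to the factorization $\Gamma\times\Gamma=\Gd\,(K\times H)$, and then Theorem \ref{thm_green}.
\end{proof}

\subsection{The untwisted double of a 2-group}

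Let $\Gamma=\hat A\rtimes G$, and let $\pi$ be given by \eqref{eq_pi} with $\nu=1$. It is trivial on $G$ and on $\hat A$. A path contributes to \eqref{eq_shuffle} only if its first label has a nontrivial $\hat A$-part and its other three labels have nontrivial $G$-parts.

In $\CH(\Gamma,G,\hat A,\pi)$, write $(g,\rho)$ for the square with top $g$ and left side $\rho$. Then
\[
(g,\rho)\otimes(h,\sigma)=\delta_{\rho,g\triangleright\sigma}(gh,\rho),\qquad\Delta(g,\rho)=\bigoplus_{\rho_1\rho_2=\rho}(g,\rho_1)\boxtimes(g,\rho_2).
\]
The only contributing path is a vertical step followed by three horizontal steps, and its sign is $-1$. So $c^{3,1}=\rho\circ\alpha$ and $c^{2,2}=c^{1,3}=1$. This is $\vect_\CG$ with $\Delta(g)=g\boxtimes g$, where $(g,\rho)$ is the summand of $g$ on which $A$ acts by $\rho$. Hence Theorem \ref{thm_double} applies with $K\times H=\hat A\times G$.

\begin{cor}\label{cor_2group}
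The simple objects of $\CD(\CG)$ are $[x,\phi;g,\rho]$ with $x,g\in G$ and $\phi,\rho\in\hat A$. The products are
\begin{align}
[x,\phi;g,\rho]\otimes[y,\psi;h,\sigma]&=\delta_{x,gyg^{-1}}\,\delta_{\rho\,(x^{-1}\triangleright\phi)\phi^{-1},\,g\triangleright\sigma}\,[x,\phi(g\triangleright\psi);gh,\rho],\label{eq_fusion}\\
\Delta[x,\phi;g,\rho]&=\bigoplus_{x'x''=x,\ \rho'\rho''=\rho}[x',\phi;g,\rho']\boxtimes[x'',x'^{-1}\triangleright\phi;g,\rho''].\nonumber
\end{align}
In a grid, let the top labels be $\phi_1g_1,\phi_2g_2,\dots$. Let the first left label be $(\rho,x)$, and let the following left labels have $G$-parts $y,z$. Put $\chi=g_1^{-1}\triangleright\phi_1$ and $x_i=(g_1\cdots g_i)^{-1}x(g_1\cdots g_i)$, and define $y_i,z_i$ in the same way. The associator, the monoidal structure of $\Delta$ and the coassociator are
\begin{align*}
c^{3,1}&=\rho\bigl(\alpha(g_1,g_2,g_3)\bigr)\,\chi\Bigl(\frac{\alpha(x_1,g_2,g_3)\,\alpha(g_2,g_3,x_3)}{\alpha(g_2,x_2,g_3)}\Bigr),\\
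c^{2,2}&=\chi\Bigl(\frac{\alpha(x_1,y_1,g_2)\,\alpha(g_2,x_2,y_2)}{\alpha(x_1,g_2,y_2)}\Bigr),\qquad
c^{1,3}=\chi\bigl(\alpha(x_1,y_1,z_1)\bigr).
\end{align*}
\end{cor}

\begin{proof}
Let $[x,\phi;g,\rho]$ be the square with left side $(\rho,x)$ and top $\phi g$. Checking the square relation in both projections shows that its bottom is $(x^{-1}\triangleright\phi)g$ and its right side is
\[
\bigl(g^{-1}\triangleright(\rho\,(x^{-1}\triangleright\phi)\phi^{-1}),\ g^{-1}xg\bigr).
\]
This gives the two products.

Now evaluate \eqref{eq_double_cocycle}. The vertical labels of $\xi_1$ lie in $\hat A$. So a contributing path has a single vertical step, which comes first, and it gives the first factor of $c^{3,1}$. The vertical labels of $\xi_2$ lie in $G$, so a contributing path starts with a horizontal step. There are three such paths in a $3\times1$ grid, three in a $2\times2$ grid and one in a $1\times3$ grid. They give the factors involving $\chi$.
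\end{proof}

\begin{rem}\label{rem_correction}
The object $[x,\phi;g,\rho]$ plays the role of $\Phi(x^{-1},\phi)\boxtimes(g,\rho)$ in \cite{Hua25}, where the inverse accounts for the opposite order in the cotensor product. The fusion rule stated in \cite[Theorem 5.9(2)]{Hua25} is \eqref{eq_fusion} without the factor $(x^{-1}\triangleright\phi)\phi^{-1}$. The two rules agree if $G$ acts trivially on $A$.

In general, no relabeling removes this factor. Let $G=\Zb_2$ act on $A=\Zb_3$ by inversion, with $\alpha=1$. Without the factor, the fusion ring has four indecomposable blocks, one for each $G$-orbit in $G\times\hat A$. But the center is $\FZ(2\vect_{S_3})$, which has three connected components \cite{KTZ19}.

The formula in \cite{Hua25} for the product of the non-simple objects $\Phi(x)\boxtimes g$ agrees with ours. The factor appears when these are split into simple objects, because an automorphism of $g$ also acts on $g\odot\Phi(y)$.
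\end{rem}

\begin{rem}
Let $\omega$ be pulled back from $\nu\in Z^4(G)$. Then $\eta=1$, so $\Gamma=\hat A\rtimes G$, and we may keep the complement $\hat A\times G$. By Theorem \ref{thm_main}, a twisted quantum double is obtained from Corollary \ref{cor_2group} by dividing $c(\xi)$ by $\langle\nu,\bar\xi_2\rangle$, where $\bar\xi_2$ is the image of $\xi_2$ in $G$. Its pentagonator is $\nu^{-1}$. This gives a quasi-Hopf monoidal category of the kind anticipated in \cite[Remark 5.12]{Hua25}.
\end{rem}

\section{Examples}\label{sec_examples}

\subsection{Twists that change the fusion rules}

\begin{expl}
Let $\CG=\B\Zb_2$. A twist is determined by the value of $q$ on the generator, which is $1$, $\pm i$ or $-1$. For the value $1$ we have $\Gamma=\Zb_2$ and obtain $\CD(\Zb_2)$. For $\pm i$ the radical is trivial, and the double is $\vect$. For $-1$ there is no twisted quantum double.
\end{expl}

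\begin{expl}
Let $\alpha=1$ and $\omega=\eta\cup\tau$ with $\eta\in Z^2(G;\hat A)$. Then $\pi=1$, so the untwisted double of the ordinary group $\Gamma$ is a twisted double of $(\CG,\omega)$. For $G=\Zb_2^2$ and $A=\Zb_2$, varying $\eta$ gives the doubles of $\Zb_2^3$, of $\Zb_2\times\Zb_4$, and of the dihedral and quaternion groups of order $8$.
\end{expl}

\subsection{Existence of Hopf twisted doubles}

Let $\CG=V$ be an elementary abelian group of order $2^n$, written additively. Then $\Gamma=V$ and $\pi=\omega$. The Rota--Baxter operators are the endomorphisms of $V$. By Theorem \ref{thm_main}(4), a Hopf twisted double exists if and only if
\begin{equation}\label{eq_abelian}
(1+T)^*\omega=T^*\omega\quad\text{in }H^4(V;\Cb^\times)
\end{equation}
for some $T\in\End(V)$.

\begin{expl}\label{expl_generic}
The proportion of classes $\omega$ that admit a Hopf twisted double is at most $2^{\,n^2-\binom n4/330}$. This is less than $1$ for $n\geq100$, and it tends to $0$.

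To prove this, use the natural surjection $H^4(V;\Cb^\times)\to\Hom(\Lambda^4V,\Cb^\times)$, which is dual to the injection $\Lambda^4V\to H_4(V;\Zb)$ \cite[Section V.6]{Bro82}. For a fixed $T$, it shows that the solutions of \eqref{eq_abelian} have proportion at most $2^{-r}$, where $r$ is the rank of $\Lambda^4(1+T)-\Lambda^4T$. Triangularize $T$ over $\overline{\Fb}_2$, with diagonal entries $\lambda_1,\dots,\lambda_n$. Then $r$ is at least the number of 4-element sets $J$ with
\[
\prod_{j\in J}(1+\lambda_j)\neq\prod_{j\in J}\lambda_j.
\]

Any 11 indices contain such a set. This is clear if four of the $\lambda_j$ equal $0$, or if four equal $1$. Otherwise five of the ratios $(1+\lambda_j)/\lambda_j$ are defined and nonzero. If every four of these five had product $1$, they would all be equal to one fourth root of unity. In characteristic $2$ that root is $1$, which is impossible. Double counting now gives $r\geq\binom n4/\binom{11}4=\binom n4/330$. Finally, there are $2^{n^2}$ choices of $T$.
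\end{expl}

\begin{expl}
A Hopf twisted double need not come from the double of a Hopf monoidal category. Let $V=\Fb_8$, and let $t$ be multiplication by a generator of $\Fb_8^\times$. The group $H^4(V;\Cb^\times)$ has order $2^8\equiv4\pmod7$, so $t$ fixes a class $\omega\neq1$. The operator $T=(1+t)^{-1}$ satisfies $1+T=tT$, so \eqref{eq_abelian} holds. We obtain a Hopf twisted double with $64$ simple objects.

The group $H^4(V;\Cb^\times)=H^5(V;\Zb)$ embeds, by reduction modulo $2$, in the polynomials of degree $5$ in three variables. A nonzero polynomial of degree $5$ is not divisible by all seven nonzero linear forms. So $\omega$ is nontrivial on some plane in $V$. As $t$ permutes the seven planes transitively, $\omega$ is nontrivial on every plane. Hence there is no exact factorization of $V$ with $\omega$ trivial on both factors.

The braided 2-category $\FZ(2\vect_\Gamma^\pi)$ determines the pair $(\Gamma,[\pi])$ up to isomorphism \cite{LKW18,JF22}. By the discussion before Theorem \ref{thm_double}, $\FZ(2\vect_V^\omega)$ is therefore not braided equivalent to $\FZ(2\rep(\CC))$ for any Hopf monoidal category $\CC$.
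\end{expl}

\end{document}
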